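\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\cF}{\mathcal F}
\newcommand{\ga}{\mathfrak a}
\newcommand{\li}{\ensuremath{L_{\infty}}}

\begin{document}
\title{Simultaneous deformations and the Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Fr\'egier and Zambon
that an explicit $\li$-algebra of derived brackets governs the simultaneous
deformations of a pair of structures. Their argument takes the existence of
this $\li$-algebra from two theorems of Th.~Voronov. We obtain all three
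results from one formula for the Maurer-Cartan series: its zeros are the
deformations, and the higher Jacobi identities follow from it by completing a
square.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Since the work of Gerstenhaber \cite{Ger} and Nijenhuis-Richardson \cite{NR},
algebraic and geometric structures are commonly described as degree one
solutions of $[\Delta,\Delta]=0$ in a graded Lie algebra $L$. Morphisms,
subalgebras and coisotropic submanifolds can often be described by a second
equation, $Pe^{[\cdot,\Phi]}\Delta=0$, where $P$ projects $L$ onto an abelian
subalgebra $\ga$ and $\Phi\in\ga_0$. Fr\'egier and Zambon \cite[Thm.~3]{FZ}
proved that \emph{the deformations of such a pair $(\Delta,\Phi)$ are the
Maurer-Cartan elements of an explicit $\li[1]$-algebra structure on
$L[1]\oplus\ga$}. The applications in \cite{FZ} and \cite{FZalg} rest on this
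theorem.

The theorem has two parts: certain multibrackets satisfy the higher Jacobi
identities, and their Maurer-Cartan equation is the desired one. The second
part is a short summation. Most of the work lies in the first, which both
proofs in \cite{FZ} import from Voronov \cite[Thm.~1]{Vor}, \cite[Thm.~2]{Vor2}.

In this note we show that the summation also proves the first part. Up to a
translation of the variables, the Maurer-Cartan series is
\[
F(X,a)=\big(-\tfrac12[X,X],\;PY\big),\qquad\text{where } Y=e^{[\cdot,a]}X .
\]
The higher Jacobi identities say that the derivative of $F$ in the direction
$F$ is zero. The first component of this derivative is a multiple of
$[X,[X,X]]=0$. The second is the image under $P$ of
\begin{equation}\label{eq:square}
[Y,PY]-\tfrac12[Y,Y]=-\tfrac12[Y-PY,\,Y-PY],
\end{equation}
and it vanishes because $\ker P$ is a subalgebra. This treats all arities and
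all types of entries at once. It needs no hypothesis on $\Delta$, and so the
two theorems of Voronov become one statement.\\

\noindent\textbf{Outline of the paper.}
In \S\ref{sec:back} we put the higher Jacobi identities in the form just
described, and in \S\ref{sec:vor} we verify them (Thm.~\ref{thm:vor}). The
theorem of Fr\'egier and Zambon is Thm.~\ref{thm:main} in \S\ref{sec:main}.
Convergence is checked in \S\ref{sec:conv}. No result from the literature is
used in the proofs.\\

\noindent\textbf{Earlier work.}
Voronov establishes the identities on $\ga$ arity by arity, pairing the terms
of binomial sums \cite[\S3]{Vor}. For $L[1]\oplus\ga$ he gives a further
argument, divided into cases by the number of entries from $L[1]$
\cite[\S4]{Vor2}. Other proofs, which also allow $\ga$ to be nonabelian, are
due to Bandiera \cite{Ban}, who uses homotopy transfer and the classification
of $\li$-extensions, and to Bordemann \cite{Bor}, who uses enveloping algebras.
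The proof below needs neither the case analysis nor these tools.

Its ingredients are known. Lemma \ref{lem:bianchi} is the standard description
of $\li$-structures by homological vector fields, tested on even elements after
an extension of scalars as in \cite[\S2]{Vor}; its hypothesis is the Bianchi
identity of \cite[Lemma~4.5]{Get}. Lemma \ref{lem:F} is a rearrangement of the
summation in \cite[\S1.4]{FZ}. The identity $P[Y,Y]=2P[PY,Y]$ for odd $Y$
appears in \cite[\S3]{Vor}, and $F$ is the vector field attached to an action of
$L$ on $\ga$, as in \cite{MZ} and \cite{Ban}. Our contribution is the argument
that derives the whole theorem from the closed form of $F$.


\section{Derived brackets and their Maurer-Cartan series}

Vector spaces are $\ZZ$-graded, over a field $\KK$ of characteristic zero. For
$x\in L$ we write $x[1]$ for the same element in $L[1]$, where it has degree
$|x|-1$.

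\subsection{Background on $\li[1]$-algebras}\label{sec:back}

By \emph{multibrackets} on $W$ we mean graded symmetric maps
$\{\cdots\}\colon\otimes^nW\to W$ of degree $1$, one for each $n\ge0$. The
element $\{\emptyset\}\in W_1$ given by $n=0$ is the \emph{curvature}.

\begin{df}
Multibrackets make $W$ a \emph{curved $\li[1]$-algebra} if, for all $n\ge0$ and
all homogeneous $v_1,\dots,v_n\in W$, the expression
\[
J_n(v_1,\dots,v_n):=\sum_{i=0}^n\sum_{\sigma}\epsilon(\sigma)
\{\{v_{\sigma(1)},\dots,v_{\sigma(i)}\},v_{\sigma(i+1)},\dots,v_{\sigma(n)}\}
\]
vanishes. Here $\sigma$ runs over the $(i,n-i)$-unshuffles and
$\epsilon(\sigma)$ is the Koszul sign. If the curvature is zero as well, $W$ is
an \emph{$\li[1]$-algebra}. The \emph{Maurer-Cartan series} of $w\in W_0$ is
\[
F(w):=\sum_{n\ge0}\frac1{n!}\{\underbrace{w,\dots,w}_{n}\},
\]
and $MC(W)$ is the set of $w\in W_0$ for which it sums to zero.
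\end{df}

To recover the multibrackets from $F$ one has to extend scalars. A \emph{test
algebra} $R$ is the free unital graded commutative algebra on finitely many
homogeneous generators $t_1,\dots,t_n,\theta$, with $|\theta|=-1$, modulo the
squares of the generators. The generators generate a nilpotent ideal $I$. We
extend multilinear maps to $W\otimes R$ by the Koszul rule, keeping scalars on
the right:
\begin{equation}\label{eq:ext}
\{v_1r_1,\dots,v_kr_k\}:=(-1)^{\sum_{i<j}|r_i||v_j|}\{v_1,\dots,v_k\}\,r_1\cdots r_k .
\end{equation}
The extended multibrackets are graded symmetric, and $F(w)$ is a finite sum for
$w\in(W\otimes I)_0$.

\begin{lem}\label{lem:bianchi}
Multibrackets make $W$ a curved $\li[1]$-algebra provided that
\begin{equation}\label{eq:bianchi}
F\big(w+F(w)\theta\big)=F(w)
\end{equation}
for every test algebra and every $w\in(W\otimes I)_0$.
\end{lem}

\begin{proof}
Given homogeneous $v_1,\dots,v_n\in W$, take $|t_k|=-|v_k|$ and put
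$w_k:=v_kt_k$ and $w:=w_1+\dots+w_n$. Since $\theta^2=0$ and $|w|=0$,
\[
F\big(w+F(w)\theta\big)-F(w)
=\sum_{i,j\ge0}\frac1{i!\,j!}
\{\{\underbrace{w,\dots,w}_{i}\},\underbrace{w,\dots,w}_{j}\}\,\theta .
\]
The terms containing $t_1\cdots t_n$ are those in which each $w_k$ occurs
exactly once. The $w_k$ have degree zero, so these terms add up to
$J_n(w_1,\dots,w_n)\theta$. By eq.~\eqref{eq:ext} this is
$\pm J_n(v_1,\dots,v_n)\,t_1\cdots t_n\theta$, the signs $\epsilon(\sigma)$
coming from the reordering of the $t_k$. Hence $J_n(v_1,\dots,v_n)=0$.
\end{proof}

\subsection{Voronov's multibrackets}\label{sec:vor}

\begin{df}
A \emph{V-triple} $(L,\ga,P)$ is a graded Lie algebra $L$ with an abelian graded
subalgebra $\ga$ and a degree zero projection $P\colon L\to\ga$ such that
$\ker P$ is a subalgebra. As in \cite{FZ}, we call $(L,\ga,P,\Delta)$ a
\emph{V-data} if moreover $\Delta\in L_1$ satisfies $[\Delta,\Delta]=0$ and
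$P\Delta=0$.
\end{df}

Fix a V-triple and an \emph{arbitrary} $\Delta\in L_1$. We define multibrackets
on $L[1]\oplus\ga$ by their two components. For $x,y\in L$, the components in
$L[1]$ are
\begin{equation}\label{eq:brL}
\begin{gathered}
\{\emptyset\}_L=-\tfrac12[\Delta,\Delta][1],\qquad
\{x[1]\}_L=-[\Delta,x][1],\\
\{x[1],y[1]\}_L=(-1)^{|x|}[x,y][1].
\end{gathered}
\end{equation}
For $n\ge0$ and $a_1,\dots,a_n\in\ga$, the components in $\ga$ are
\begin{align}
\{a_1,\dots,a_n\}_\ga&=P[\dots[\Delta,a_1],\dots,a_n],\label{eq:bra}\\
\{x[1],a_1,\dots,a_n\}_\ga&=P[\dots[x,a_1],\dots,a_n].\label{eq:brxa}
\end{align}
These expressions are graded symmetric in $x[1],y[1]$, and also in the $a_i$
because $\ga$ is abelian. We extend them by graded symmetry and set all other
components to zero. The result is denoted by $(L[1]\oplus\ga)^P_\Delta$, and
$\ga$ with the multibrackets \eqref{eq:bra} is denoted by $\ga^P_\Delta$. For a
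V-data these are the multibrackets of \cite[\S1.2]{FZ}.

For $a\in\ga_0$ put $e_a:=\sum_{n\ge0}\frac1{n!}[\cdot,a]^n$. The maps
$[\cdot,a]$ are degree zero derivations of $L$ which vanish on $\ga$ and commute
with each other. Therefore
\begin{equation}\label{eq:exp}
e_a[y,z]=[e_ay,e_az],\qquad e_a|_\ga=\mathrm{Id},\qquad e_ae_b=e_{a+b}
\end{equation}
whenever the derivations involved are nilpotent. The same holds for
\emph{filtered} V-triples, which are discussed in \S\ref{sec:conv} and play no
role before \S\ref{sec:main}.

\begin{lem}\label{lem:F}
Let $x\in L_1$, $a\in\ga_0$ and $X:=\Delta+x$. Assume that $[\cdot,a]$ is
nilpotent or that the V-triple is filtered. Then the Maurer-Cartan series of
$(L[1]\oplus\ga)^P_\Delta$ is
\begin{equation}\label{eq:F}
F(x[1],a)=\big(-\tfrac12[X,X][1],\;Pe_aX\big),
\end{equation}
and that of $\ga^P_\Delta$ is $a\mapsto Pe_a\Delta$.
\end{lem}

\begin{proof}
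The components \eqref{eq:brL} contribute
$-\frac12[\Delta,\Delta]-[\Delta,x]-\frac12[x,x]=-\frac12[X,X]$. The components
\eqref{eq:bra} contribute $Pe_a\Delta$. In \eqref{eq:brxa} the entry $x[1]$ can
take $n+1$ positions, which gives
$\sum_{n\ge0}\frac{n+1}{(n+1)!}P[\cdot,a]^nx=Pe_ax$.
\end{proof}

The next statement contains both theorems of Voronov quoted in
\cite[\S1.2]{FZ}.

\begin{thm}\label{thm:vor}
For every V-triple and every $\Delta\in L_1$, $(L[1]\oplus\ga)^P_\Delta$ is a
curved $\li[1]$-algebra. If $[\Delta,\Delta]=0$, then $\ga^P_\Delta$ is a curved
$\li[1]$-algebra too, with curvature $P\Delta$.
\end{thm}

\begin{proof}
Let $R$ be a test algebra. Extending the Lie bracket and $P$ by the rule
\eqref{eq:ext} gives a V-triple $(L\otimes R,\ga\otimes R,P)$. If we identify
$(xr)[1]$ with $x[1]r$, its multibrackets are the extensions of those of
$(L[1]\oplus\ga)^P_\Delta$. The only sign to check is the one in
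\eqref{eq:brL}, and
$(-1)^{|r|(|y|-1)}(-1)^{|x|}=(-1)^{|xr|}(-1)^{|r||y|}$.

Let $w=(x[1],a)$ have degree zero and coefficients in $I$. Then $[\cdot,a]$ is
nilpotent, so Lemma \ref{lem:F} applies. Put $X:=\Delta+x$, $Y:=e_aX$ and
$b:=PY$; all three have degree one. By eq.~\eqref{eq:F}, passing from $w$ to
$w+F(w)\theta$ replaces $X$ and $a$ by
\[
X'=X-\tfrac12[X,X]\theta,\qquad a'=a+b\theta .
\]
The Jacobi identity gives $[X',X']=[X,X]-[X,[X,X]]\theta=[X,X]$. Using
eq.~\eqref{eq:exp}, then $\theta^2=0$, and then $[b,b]=0$, we get
\begin{align*}
e_{a'}X'&=e_{b\theta}\big(Y-\tfrac12[Y,Y]\theta\big)\\
&=Y+\big([Y,b]-\tfrac12[Y,Y]\big)\theta\\
&=Y-\tfrac12[Y-b,Y-b]\,\theta .
\end{align*}
Since $Y-b$ lies in the subalgebra $\ker P$, it follows that $Pe_{a'}X'=PY$.
Thus neither component of \eqref{eq:F} changes. This is
eq.~\eqref{eq:bianchi}, and Lemma \ref{lem:bianchi} proves the first assertion.

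If $[\Delta,\Delta]=0$, then $\ga$ contains the curvature and is closed under
the multibrackets, which restrict to those of $\ga^P_\Delta$. This proves the
second assertion.
\end{proof}

\begin{rem}
In \cite[Thm.~2]{Vor2}, $[\Delta,\cdot]$ is replaced by any degree one
derivation $D$ with $D^2=0$ that preserves $\ker P$. This case follows by the
usual device of making $D$ inner (compare \cite{AI}). Apply Thm.~\ref{thm:vor}
to $\KK\Delta\oplus L$, with $[\Delta,x]:=Dx$, $[\Delta,\Delta]:=0$ and
$P\Delta:=0$, and restrict the multibrackets to $L[1]\oplus\ga$.
\end{rem}


\section{Simultaneous deformations}

\subsection{The main theorem}\label{sec:main}

We now read the theorem of Fr\'egier and Zambon off eq.~\eqref{eq:F}. The
filtration (Def.~\ref{def:fil}) serves only to make the series converge.

\begin{thm}[{\cite[Thm.~3]{FZ}}]\label{thm:main}
Suppose that $(L,\ga,P,\Delta)$ is a filtered V-data and
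$\Phi\in MC(\ga^P_\Delta)$, and put $P_\Phi:=Pe_\Phi$.
\begin{itemize}
\item[1)] $(L[1]\oplus\ga)^{P_\Phi}_\Delta$ is an $\li[1]$-algebra, and its
Maurer-Cartan series converges at every element of degree zero.
\item[2)] For any $\tilde\Delta\in L_1$ and $\tilde\Phi\in\ga_0$,
\[
(\tilde\Delta[1],\tilde\Phi)\in MC\big((L[1]\oplus\ga)^{P_\Phi}_\Delta\big)
\;\Leftrightarrow\;
\begin{cases}
[\Delta+\tilde\Delta,\Delta+\tilde\Delta]=0\\
\Phi+\tilde\Phi\in MC(\ga^P_{\Delta+\tilde\Delta}).
\end{cases}
\]
\item[3)] When these conditions hold, $\ga^P_{\Delta+\tilde\Delta}$ is a curved
$\li[1]$-algebra, whose curvature vanishes if and only if
$\tilde\Delta\in\ker P$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:conv} below, $e_\Phi$ is an automorphism of $L$ that preserves
the filtration and fixes $\ga$ pointwise. So $P_\Phi$ is a projection onto $\ga$
whose kernel is the subalgebra $e_{-\Phi}(\ker P)$, and $(L,\ga,P_\Phi)$ is a
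filtered V-triple. By Thm.~\ref{thm:vor}, $(L[1]\oplus\ga)^{P_\Phi}_\Delta$ is a
curved $\li[1]$-algebra. By Lemma \ref{lem:F}, its Maurer-Cartan series
converges to
\[
F(\tilde\Delta[1],\tilde\Phi)
=\big(-\tfrac12[X,X][1],\;Pe_{\Phi+\tilde\Phi}X\big),
\qquad X:=\Delta+\tilde\Delta .
\]
The second component is the Maurer-Cartan series of $\ga^P_X$ at
$\Phi+\tilde\Phi$, which proves 2). Taking $\tilde\Delta=0$ and $\tilde\Phi=0$
shows that the curvature $F(0)$ vanishes, which proves 1). Finally, 3) is the
second assertion of Thm.~\ref{thm:vor} applied to $X$, since $PX=P\tilde\Delta$.
\end{proof}

\subsection{Convergence}\label{sec:conv}

It remains to justify eq.~\eqref{eq:exp} and the summation in Lemma \ref{lem:F}
in the filtered case. We use the hypotheses of \cite[\S1.5]{FZ}.

\begin{df}\label{def:fil}
A V-triple, or a V-data, is \emph{filtered} if $L$ has graded subspaces
$L=\cF^{-1}L\supset\cF^0L\supset\cF^1L\supset\cdots$ such that
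$L\to\varprojlim L/\cF^nL$ is an isomorphism and
\[
[\cF^iL,\cF^jL]\subset\cF^{i+j}L,\qquad
\ga_0\subset\cF^1L,\qquad
P(\cF^iL)\subset\cF^iL
\]
for all $i,j\ge-1$, where $\cF^{-2}L:=L$. Series in $L$, $L[1]$ and $\ga$ are
summed in the topology defined by this filtration.\footnote{In
\cite[\S1.5]{FZ}, Maurer-Cartan elements of a filtered algebra are also asked
to have filtration degree one. We do not impose this, because
\cite[Thm.~3]{FZ} is stated for all $\tilde\Delta\in L_1$. The restricted
version is the special case $\tilde\Delta\in\cF^1L$.}
\end{df}

\begin{lem}\label{lem:conv}
Let $(L,\ga,P)$ be filtered and $a,b\in\ga_0$. The series $e_a$ converges at
every element of $L$, preserves the filtration and satisfies
eq.~\eqref{eq:exp}; in particular it is an automorphism with inverse $e_{-a}$.
Moreover $\sum_n\frac1{n!}P[\cdot,a]^ny$ converges to $Pe_ay$ for all $y\in L$.
\end{lem}

\begin{proof}
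We have $[\cdot,a]^n(\cF^iL)\subset\cF^{i+n}L$, so $e_a$ converges by
completeness and preserves the filtration. The identities \eqref{eq:exp} may be
checked modulo each $\cF^kL$. There only finitely many terms survive, and the
identities follow from the Leibniz and binomial formulas, as in the nilpotent
case. The last claim holds because $P$ is continuous.
\end{proof}

\begin{rem}
The proof of Thm.~\ref{thm:main} also works without a filtration if $[\cdot,a]$
is locally nilpotent for each $a\in\ga_0$, since all the series are then finite.
This is the situation for the fiberwise polynomial multivector fields used in
\cite[\S2.1]{FZ} to deform coisotropic submanifolds.
\end{rem}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{AI} F.~Akman and L.~M.~Ionescu.
Higher derived brackets and deformation theory~I.
arXiv:math/0504541.

\bibitem{Ban} R.~Bandiera.
Nonabelian higher derived brackets.
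\emph{J. Pure Appl. Algebra} 219, 2015. arXiv:1304.4097.

\bibitem{Bor} M.~Bordemann.
An unabelian version of the Voronov higher bracket construction.
\emph{Georgian Math. J.} 22, 2015.

\bibitem{FZ} Y.~Fr\'egier and M.~Zambon.
Simultaneous deformations and Poisson geometry.
\emph{Compos. Math.} 151, 2015. arXiv:1202.2896.

\bibitem{FZalg} Y.~Fr\'egier and M.~Zambon.
Simultaneous deformations of algebras and morphisms via derived brackets.
\emph{J. Pure Appl. Algebra} 219, 2015. arXiv:1301.4864.

\bibitem{Ger} M.~Gerstenhaber.
On the deformation of rings and algebras.
\emph{Ann. of Math.} 79, 1964.

\bibitem{Get} E.~Getzler.
Lie theory for nilpotent $L_\infty$-algebras.
\emph{Ann. of Math.} 170, 2009. arXiv:math/0404003.

\bibitem{MZ} R.~Mehta and M.~Zambon.
$L_\infty$-algebra actions.
\emph{Differential Geom. Appl.} 30, 2012. arXiv:1202.2607.

\bibitem{NR} A.~Nijenhuis and R.~W.~Richardson.
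Cohomology and deformations in graded Lie algebras.
\emph{Bull. Amer. Math. Soc.} 72, 1966.

\bibitem{Vor} Th.~Voronov.
Higher derived brackets and homotopy algebras.
\emph{J. Pure Appl. Algebra} 202, 2005. arXiv:math/0304038.

\bibitem{Vor2} Th.~Voronov.
Higher derived brackets for arbitrary derivations.
\emph{Travaux math\'ematiques} XVI, 2005. arXiv:math/0412202.

\end{thebibliography}

\end{document}
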